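\documentclass[aps,amsmath,amssymb,nofootinbib,preprint,showkeys]{revtex4}

\def \be {\begin{equation}}
\def \ee {\end{equation}}
\def \bea {\begin{eqnarray}}
\def \eea {\end{eqnarray}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Constant Trace Anomaly per Squared Temperature as a Condition for the Chemical Freeze-Out}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A constant value of $(\epsilon-3p)/T^4$ has been proposed as a universal condition for the chemical freeze-out. We show that it fails at SIS energies for every hadron spectrum, and we replace it by $\epsilon-3p=\Lambda^2T^2$. In the ideal hadron resonance gas (HRG), $p/T^4$ is proved to be strictly convex in $1/T^2$ and the reduced chemical potentials, with $(\epsilon-3p)/T^2$ conjugate to $1/T^2$. The freeze-out line then follows from a minimum principle and is unique, with quantum statistics and the conservation laws included. Among the conditions $\epsilon-3p\propto T^k$, uniqueness requires $k\le2$ and a non-degenerate low-temperature limit requires $k>3/2$. At eleven standard freeze-out points from SPS to SIS, $(\epsilon-3p)/T^4$ ranges from $3$ to $38$, while $(\epsilon-3p)/T^2$ stays between $0.07$ and $0.10$~GeV$^2$. Unlike the energy per particle, the new quantity is defined in QCD itself.
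\end{abstract}

\keywords{Trace anomaly, Chemical freeze-out, Hadron resonance gas}

\maketitle

\section{Introduction}

The trace anomaly $I=\epsilon-3p$ measures the breaking of scale invariance in thermal QCD. It is usually quoted in the dimensionless form $\Theta=I/T^4$. For a classical hadron gas of masses $m_i$, degeneracies $g_i$ and chemical potentials $\mu_i$,
\be
I=T^2\sum_i\frac{g_im_i^2}{2\pi^2}\,h\!\left(\frac{m_i}{T}\right)e^{\mu_i/T},\qquad h(z)=zK_1(z). \label{eq:Icl}
\ee
The function $h$ falls monotonically from $1$ to $0$. This singles out another normalization,
\be
J=\frac{\epsilon-3p}{T^2},
\ee
which is a thermally weighted sum of squared masses.

The temperatures $T$ and baryon chemical potentials $\mu_B$ extracted from hadron yields lie close to one curve. Several conditions have been suggested for it: constant energy per particle $\epsilon/n$ \cite{CR}, constant density of baryons plus antibaryons \cite{BMS}, and constant $s/T^3$ \cite{sT3}. They were compared in Ref.~\cite{CORW}, where the low-energy data favoured $\epsilon/n$. That condition is still the standard one \cite{LGPV}. It has the drawback that the total particle number $n$ has no meaning in interacting QCD. Lines of constant $p$, $\epsilon$ and $s$ are defined in QCD, and they have been computed on the lattice at small $\mu_B/T$ \cite{Hot17,Hot23}. Tawfik \cite{Taw} proposed $\Theta=7/2$, which is also defined in QCD. Relations among these conditions were examined in Ref.~\cite{Taw16}.

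In the present work we keep the trace anomaly, as in Ref.~\cite{Taw}, and determine the power of $T$ by which it should be divided. A term $I\propto T^2$ is familiar from the deconfined phase \cite{MMO,Pis,MRS}. Monotonicity conditions on $p/T^4$ and extrema of $I/T^k$ have recently been used to define limiting temperatures of the hadron gas \cite{KOK}. Convexity of $\ln Z$ in $1/T$ and $\mu/T$ is textbook material. We have not found in the literature the convexity of $p/T^4$ in $1/T^2$ used here, or constant $J$ as a freeze-out condition.

The statements about the ideal gas are theorems. That collisions freeze out at constant $J$ is, like every such condition, an empirical hypothesis. The numbers in our tables were evaluated by hand from the closed formulas given, with an expected rounding accuracy of $1$--$2\%$.

Section \ref{sec:model} fixes the model. Section \ref{sec:rslt} states the results and compares them with data. The proofs and the connection to lattice QCD are in section \ref{sec:phys}. Competing conditions are discussed in section \ref{sec:others}, and section \ref{sec:conc} concludes.

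\section{The Hadron Resonance Gas Model}
\label{sec:model}

We take any finite list of mesons (bosons, $B=0$) and baryons (fermions, $B=\pm1$) with $m_i>0$. The list is closed under charge conjugation and contains the nucleons and the kaons. Put
\be
w=\frac1{T^2},\qquad x=\frac{(\mu_B,\mu_Q,\mu_S)}{T},\qquad x_i=B_ix_B+Q_ix_Q+S_ix_S,\qquad z_i=\frac{m_i}{T}.
\ee
With momenta $q$ measured in units of $T$, the normalized pressure is
\be
P(w,x)=\frac{p}{T^4}=\sum_i\frac{g_i}{2\pi^2}\int_0^\infty q^2dq\;\phi_i(x_i-E_i),\qquad E_i=\sqrt{q^2+m_i^2w}, \label{eq:P}
\ee
where $\phi_i(u)=\pm\ln(1\pm e^u)$. Upper signs refer to fermions. The occupation number is $f_i=\phi_i'>0$, and $\phi_i''=f_i(1\mp f_i)>0$. The uncondensed states form the region
\be
D=\{(w,x):\ w>0,\ x_i<m_i\sqrt w\ \text{ for all mesons}\},
\ee
which is convex because $\sqrt w$ is concave. We write $\bar D$ for the same set with $x_i\le m_i\sqrt w$. The function $P$ is continuous on $\bar D$.

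The trace anomaly gives
\be
J=\sum_iJ_i,\qquad J_i=\frac{g_im_i^2}{2\pi^2}\int_0^\infty\frac{q^2dq}{E_i}\,f_i
=\frac{g_im_i^2}{2\pi^2}\sum_{l\ge1}\frac{(\mp1)^{l+1}}{l^2}\,h(lz_i)\,e^{lx_i}, \label{eq:J}
\ee
where the series holds for $x_i\le z_i$. Differentiating Eq.~(\ref{eq:P}), we obtain
\be
\frac{\partial P}{\partial w}=-\frac J2,\qquad \frac{\partial P}{\partial x_X}=\frac{n_X}{T^3}\quad(X=B,Q,S). \label{eq:conj}
\ee

\subsection{Conservation laws}

Two settings are in common use, and we treat both.
\begin{itemize}
\item[(A)] $n_S=0$ and $\mu_Q=0$. We put $\xi=x_B$, and $x_S$ is the free variable.
\item[(B)] $n_S=0$ and $n_Q=r\,n_B$ for a given $r$. We put $\xi=x_B+r\,x_Q$, and $x_S$, $x_Q$ are the free variables.
\end{itemize}
At fixed $\xi$, Eq.~(\ref{eq:conj}) gives $\partial P/\partial x_S=n_S/T^3$ and, in setting (B), $\partial P/\partial x_Q=(n_Q-rn_B)/T^3$. Thus the conservation laws say that $P$ is stationary in the free variables. In both settings $\partial P/\partial\xi=n_B/T^3$.

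\subsection{The spectrum used for the comparison with data}
\label{sec:spec}

The theorems do not depend on the list. For the numbers we use setting (A) and the spectrum of Table \ref{tab:spec}. In it the main established states below about $2$~GeV are collected into groups of nearby mass. Multi-strange baryons and light nuclei are left out.

\begin{table}[htb]
\begin{tabular}{ll}
\hline\hline
Sector & Mass in GeV (degeneracy)\\
\hline
$M$: non-strange mesons & 0.138(3), 0.548(1), 0.777(12), 0.99(8),\\
 & 1.27(48), 1.45(30), 1.68(97)\\
$K$: mesons with $S=1$ & 0.495(2), 0.894(6), 1.39(32), 1.76(46)\\
$N$: non-strange baryons & 0.939(4), 1.232(16), 1.55(40), 1.69(64), 1.91(136)\\
$Y$: baryons with $S=-1$ & 1.17(8), 1.39(14), 1.65(30), 1.84(74)\\
\hline\hline
\end{tabular}
\caption{\footnotesize The grouped spectrum. The sectors $K$, $N$ and $Y$ also have antiparticles.}
\label{tab:spec}
\end{table}

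Let $M,K,N,Y$ also denote the sums of $J_i$ over each sector at $x=0$, without antiparticles. Let $\rho$ be the ratio of the densities of the sectors $Y$ and $K$ at $x=0$. With Bose statistics for pions and classical statistics otherwise, $n_S=0$ reads $\sinh x_S=\rho\sinh(x_B-x_S)$. Therefore
\bea
J&=&M+2K\cosh x_S+2N\cosh x_B+2Y\cosh(x_B-x_S),\nonumber\\
e^{2x_S}&=&\frac{1+\rho e^{x_B}}{1+\rho e^{-x_B}}. \label{eq:closed}
\eea
At SIS energies we also keep the Fermi terms of Eq.~(\ref{eq:J}) for the nucleons.

\section{Results}
\label{sec:rslt}

Consider the family of conditions
\be
\epsilon-3p=c\,T^k, \label{eq:k}
\ee
with $c$ fixed by the freeze-out temperature $T_0$ at vanishing chemical potentials. Put $w_0=1/T_0^2$. The condition of Ref.~\cite{Taw} has $k=4$. Ours has $k=2$:
\be
\epsilon-3p=\Lambda^2\,T^2,\qquad \Lambda^2=J(w_0,0). \label{eq:new}
\ee

\begin{theorem}[Convexity]\label{th1}
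For every spectrum, $P(w,x)$ is strictly convex on $\bar D$, and its Hessian is positive definite in $D$. Moreover, $J$ decreases strictly with $w$ at fixed $x$, and $J(w,x)>J(w,0)$ for $x\neq0$.
\end{theorem}

\begin{theorem}[Minimum principle]\label{th2}
Let $k\le2$. In setting (A) or (B), and for every real $\xi$, the function
\be
F(w,x)=P(w,x)+\frac{c}{4-k}\,w^{(4-k)/2} \label{eq:F}
\ee
has exactly one minimum among the points of $\bar D$ with $w\ge w_0$ and the given $\xi$.
\begin{itemize}
\item[(i)] If the minimum lies in $D$, it is the only solution in $D$ of Eq.~(\ref{eq:k}) and the conservation laws. Otherwise there is no solution in $D$.
\item[(ii)] The solution is smooth in $\xi$ and has $T<T_0$ for $\xi\ne0$. Along it, $n_B/T^3$ increases strictly with $\xi$.
\item[(iii)] Take $k=2$ and setting (A). Let the strange mesons have $|S|=1$, the kaon being the lightest. If
\be
\Lambda^2<\frac{m_K^2}{\pi^2}\,\zeta(3/2)\sqrt{\frac{\pi m_K}{2T_0}}, \label{eq:nocond}
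\ee
then the minimum lies in $D$ for all $\xi$, and $T\to0$ as $\xi\to\infty$.
\end{itemize}
If $k>2$, uniqueness fails for every spectrum: at $x=0$, each positive value of $I/T^k$ below its maximum is attained at two or more temperatures.
\end{theorem}

\begin{theorem}[Low-temperature end]\label{th3}
Take setting (A), and let all other baryons be heavier than the nucleon. Along solutions of Eq.~(\ref{eq:k}) with $\mu_B>0$ and $T\to0$, the nucleon fugacity $\lambda=e^{(\mu_B-m_N)/T}$ tends to zero if and only if $k>3/2$. In that case
\be
\lambda=\frac{\pi^2c}{2m_N^2}\sqrt{\frac{2}{\pi m_N}}\;T^{k-3/2}\,[1+o(1)]. \label{eq:end}
\ee
\end{theorem}

A line that is unique and ends in a non-degenerate gas therefore requires $3/2<k\le2$. The only integer in this range is $k=2$. For $T_0\le166$~MeV the right-hand side of Eq.~(\ref{eq:nocond}) is at least $0.14$~GeV$^2$, about twice the value of $\Lambda^2$ found below.

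We test Eq.~(\ref{eq:new}) on the compilation of Ref.~\cite{CORW}, which was assembled for the purpose of comparing freeze-out conditions. From its Table I we take the first entry at each SPS and AGS energy and all five SIS entries. Its RHIC entries have $\mu_B<50$~MeV and only constrain $T_0$. We adopt $T_0=166(2)$~MeV, the intercept of the polynomial fit in that reference. Equation (\ref{eq:closed}) then gives
\be
\Lambda^2=0.075~\text{GeV}^2,\qquad\Lambda\simeq0.27~\text{GeV}.
\ee
No other parameter is adjusted. Strangeness is taken to be fully equilibrated.

\begin{table}[htb]
\begin{tabular}{lcc|ccccc|cc}
\hline\hline
$E_{\rm lab}/A$ & $T$ & $\mu_B$ & $M$ & $K$ & $N$ & $Y$ & $\rho$ & $J$ & $\Theta$\\
\hline
-- & 166(2) & 0 & 28.0 & 9.98 & 8.88 & 4.54 & 0.225 & 75 & 2.7\\
158 & 157.5(2.2) & 248.9(8.2) & 21.0 & 7.51 & 5.83 & 2.93 & 0.184 & 78 & 3.1\\
80 & 153.5(4.1) & 298.2(9.6) & 18.2 & 6.54 & 4.72 & 2.34 & 0.166 & 78 & 3.3\\
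40 & 146.1(3.0) & 382.4(9.1) & 13.9 & 5.01 & 3.13 & 1.51 & 0.135 & 81 & 3.8\\
30 & 140.1(3.3) & 413.7(16.3) & 11.1 & 4.00 & 2.18 & 1.03 & 0.112 & 74 & 3.8\\
20 & 131.3(4.5) & 466.7(12.9) & 7.91 & 2.83 & 1.24 & 0.553 & 0.082 & 68 & 3.9\\
11.6 & 118.7(3.1) & 554.4(13.0) & 4.81 & 1.66 & 0.492 & 0.199 & 0.048 & 71 & 5.0\\
\hline\hline
\end{tabular}
\caption{\footnotesize SPS and AGS points of Ref.~\cite{CORW}. The beam energy is in GeV, $T$ and $\mu_B$ are in MeV, and $M,K,N,Y,J$ are in $10^{-3}$~GeV$^2$. The sector sums at 158, 80 and 30~GeV were interpolated logarithmically between the other rows.}
\label{tab:high}
\end{table}

\begin{table}[htb]
\begin{tabular}{cc|ccc|cc|cc}
\hline\hline
$T$ & $\mu_B$ & nucleon & $\Delta$ & rest & $J$ & $\Theta$ & $\mu_B$ at $J=\Lambda^2$ & $\mu_B$ at $\Theta=7/2$\\
\hline
58(4) & 792(7) & 71.1 & 3.7 & 1.3 & 76 & 23 & 790 & 680\\
54(2) & 808(5) & 81.8 & 2.9 & 1.0 & 86 & 29 & 800 & 690\\
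52(1.5) & 822 & 98.8 & 2.9 & 0.9 & 103 & 38 & 805 & 695\\
49.7(1.1) & 818(15) & 84.4 & 1.9 & 0.7 & 87 & 35 & 810 & 700\\
49.6(1) & 810(15) & 71.9 & 1.6 & 0.7 & 74 & 30 & 810 & 700\\
\hline\hline
\end{tabular}
\caption{\footnotesize SIS points of Ref.~\cite{CORW}, with the contributions to $J$. Units are as in Table \ref{tab:high}. The last two columns are the predictions at the fitted $T$, rounded to 5~MeV.}
\label{tab:low}
\end{table}

In Table \ref{tab:high}, $J$ stays within $10\%$ of $\Lambda^2$. At fixed $\mu_B$ it changes by about $4\%$ per MeV of temperature. Each of the six points therefore lies within its quoted temperature error of the line (\ref{eq:new}).

The SIS points in Table \ref{tab:low} separate the two conditions. Equation (\ref{eq:new}) reproduces $\mu_B$ within $8$~MeV at four points, and within $17$~MeV at the point that has no quoted $\mu_B$ error. The condition $\Theta=7/2$ is too low by $110$--$130$~MeV.

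This failure cannot be repaired by changing the spectrum. Every $J_i$ is positive, and the neutron has $f\ge e^{x_B-E}/(1+\lambda)$ when $\mu_n=\mu_B$. Hence, for all $\mu_S$ and $\mu_Q$,
\be
\Theta\ \ge\ \frac{z_N^2\,h(z_N)\,e^{x_B}}{\pi^2\,(1+\lambda)}. \label{eq:neutron}
\ee
The right-hand side exceeds $8$ at all five SIS points, anywhere within their quoted errors.

Nor can missing non-strange states spoil the agreement of $J$. The function $-d\ln h/d\ln z=zK_0(z)/K_1(z)$ increases with $z$, so $h(m/T)/h(m/T_0)$ decreases with $m$ for $T<T_0$. Keep the pion, the nucleon and the $\Delta$. Replace the other non-strange states by any mesons above $m_1=0.5$~GeV and baryons above $m_2=1.4$~GeV. Suppose that these contribute at most $J_{\rm lat}=0.087$~GeV$^2$ at $(T_0,0)$, which is the entire lattice value (section \ref{sec:lat}). Their contribution $R$ at $(T,\mu_B)=(54,808)$~MeV then obeys
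\be
R\le1.01\,J_{\rm lat}\max\left\{\frac{h(m_1/T)}{h(m_1/T_0)},\ \frac{h(m_2/T)}{h(m_2/T_0)}\cosh x_B\right\}<0.0065~\text{GeV}^2,
\ee
where the factor $1.01$ covers quantum statistics. Thus $0.085<J/\text{GeV}^2<0.093$ at this point. For $\Lambda^2$ between $0.075$ and $0.087$~GeV$^2$, the exponent that connects it to $(T_0,0)$ is
\be
k=2+\frac{\ln(J/\Lambda^2)}{\ln(T/T_0)}\simeq1.8\text{--}2.0 .
\ee
The errors of $T$ and $\mu_B$ add about $\pm0.1$. The data select the same integer as Theorems \ref{th2} and \ref{th3}.

Three effects outside this test should be noted.
\begin{itemize}
\item Including deuterons adds $0.03$~GeV$^2$ to $J$ at $(54,808)$~MeV and lowers the predicted $\mu_B$ by about $13$~MeV. Imposing $n_Q/n_B=0.4$ acts in the opposite direction, reducing the nucleon term by about one sixth.
\item The LHC fit gives $T_0=156.5$~MeV \cite{ABRS}. This lowers $\Lambda^2$ to $0.051$~GeV$^2$ in our spectrum, and the line at SIS by about $20$~MeV. We have not repeated the test on a complete set of newer fits.
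\item The HADES fits disagree among themselves. The Au+Au solution $(49.6,776)$~MeV \cite{Har} has $J\simeq0.04$~GeV$^2$. The second solution, with $T\simeq70$~MeV and favoured in Ref.~\cite{Mot}, has $J\simeq0.3$~GeV$^2$. The Ar+KCl fit $(76,799)$~MeV \cite{HAD} has $J\simeq0.15$~GeV$^2$. The last two lie well above our line, and their confirmation would limit its validity. All three have $\Theta>10$.
\end{itemize}

\section{Physics of constant trace anomaly per squared temperature}
\label{sec:phys}

\subsection{Convexity: proof of Theorem \ref{th1}}

We have $\partial_wE_i=m_i^2/(2E_i)$ and $\partial_w^2E_i=-m_i^4/(4E_i^3)$. The second derivative of Eq.~(\ref{eq:P}) in a direction $(\delta w,\delta x)$ is therefore
\be
\delta^2P=\sum_i\frac{g_i}{2\pi^2}\int_0^\infty q^2dq\left[f_i(1\mp f_i)\left(\delta x_i-\frac{m_i^2\,\delta w}{2E_i}\right)^2+f_i\,\frac{m_i^4\,\delta w^2}{4E_i^3}\right]. \label{eq:hess}
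\ee
Both terms are non-negative. The second is positive unless $\delta w=0$. If $\delta w=0$, the first is positive unless all $\delta x_i$ vanish. This forces $\delta x=0$, because the charges of the neutron, proton and kaon are linearly independent. So the Hessian is positive definite in $D$.

On a segment in $\bar D$ the same computation applies to the integrand at each $q>0$, since $x_i-E_i<0$ there for mesons. This gives strict convexity on $\bar D$. By Eq.~(\ref{eq:conj}), $\partial_wJ=-2\partial_w^2P<0$.

Finally, the occupation numbers of a particle and its antiparticle add up to
\be
1-\frac{\sinh E}{\cosh E+\cosh x_i}\quad\text{(fermions)},\qquad
\frac{\sinh E}{\cosh E-\cosh x_i}-1\quad\text{(bosons)}.
\ee
Both expressions increase strictly with $|x_i|$. Hence $J(w,x)>J(w,0)$ for $x\ne0$. \hfill$\square$

The proof works species by species, so it also covers resonances with positive, temperature-independent spectral functions.

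\subsection{The freeze-out line: proof of Theorem \ref{th2}}

For $k\le2$ the second term of Eq.~(\ref{eq:F}) is convex in $w$, so $F$ is strictly convex. Its derivative is
\be
\frac{\partial F}{\partial w}=\frac12\left(c\,w^{1-k/2}-J\right), \label{eq:dF}
\ee
which vanishes exactly when Eq.~(\ref{eq:k}) holds. The solutions in $D$ are thus the stationary points of $F$ at fixed $\xi$.

{\it Existence of the minimum.} The admissible set is closed and convex. It contains the points with $x_S=x_Q=0$. On a sublevel set of $F$, $w$ is bounded by some $W$, because $P\ge0$. Mesons then obey $|x_i|\le m_i\sqrt W$. For baryons, $P$ is at least the pressure of species $i$ or of its antiparticle at $w=W$, and this diverges as $|x_i|\to\infty$. All $x_i$, and hence $x$, are bounded. The sublevel sets are compact, so a minimum exists. It is unique by strict convexity.

{\it Part (i).} By Theorem \ref{th1}, for $w\le w_0$,
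\be
J(w,x)\ \ge\ J(w_0,0)=c\,w_0^{1-k/2}\ \ge\ c\,w^{1-k/2}, \label{eq:hot}
\ee
and the first inequality is strict unless $(w,x)=(w_0,0)$. Every solution therefore has $w\ge w_0$. Being a stationary point of a convex function, it is the minimum.

Conversely, let the minimum lie in $D$. It is stationary in the free chemical potentials. If $w>w_0$, it is also stationary in $w$. If $w=w_0$, minimality requires $\partial_wF\ge0$. Equations (\ref{eq:dF}) and (\ref{eq:hot}) then force $x=0$ and $\partial_wF=0$. In both cases the minimum is a solution.

{\it Part (ii).} Equation (\ref{eq:hot}) gives $T<T_0$ for $\xi\ne0$. The Hessian of $F$ is positive definite, so the implicit function theorem gives smoothness. Let $\Phi(\xi)$ be the minimum value. Stationarity gives $\Phi'=n_B/T^3$. The derivative $\Phi''$ is a Schur complement of the Hessian and is therefore positive.

{\it Part (iii).} Increasing $w$ at fixed $x$ never leaves $\bar D$. The right derivative (\ref{eq:dF}) is thus non-negative at the minimum, that is, $J\le\Lambda^2$. Here $J$ is finite and continuous up to the boundary of $D$ by Eq.~(\ref{eq:J}).

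In setting (A) that boundary is $|x_S|=z_K$. On it, Eq.~(\ref{eq:J}) and $K_1(z)\ge K_{1/2}(z)=\sqrt{\pi/2z}\,e^{-z}$ show that the kaon doublet alone contributes at least
\be
\frac{m_K^2}{\pi^2}\sum_{l\ge1}\frac{1}{l^2}\sqrt{\frac{\pi lz_K}{2}}\ \ge\ \frac{m_K^2}{\pi^2}\,\zeta(3/2)\sqrt{\frac{\pi m_K}{2T_0}}.
\ee
Under Eq.~(\ref{eq:nocond}) this contradicts $J\le\Lambda^2$, so the minimum lies in $D$. If $w$ stayed bounded along a sequence $\xi\to\infty$, the nucleon contribution to $J$ would diverge. Hence $T\to0$.

{\it The case $k>2$.} Since $E_i\ge q$, Eq.~(\ref{eq:J}) gives $J(w,0)\le\sum_ig_im_i^2/12$. So $I/T^k=JT^{2-k}$ tends to zero as $T\to\infty$. It also vanishes exponentially as $T\to0$. The claim follows from the intermediate value theorem. \hfill$\square$

For $k=2$ the principle is simple to state. At given $\xi$, the freeze-out state minimizes $(p+\Lambda^2T^2/2)/T^4$.

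\subsection{The low-temperature end: proof of Theorem \ref{th3}}

From Eq.~(\ref{eq:J}), the nucleons contribute
\be
J_{\rm nuc}=\frac{2m_N^2}{\pi^2}\,h(z_N)e^{z_N}\,\lambda\,\theta,\qquad \frac1{1+\lambda}\le\theta\le1, \label{eq:Jn}
\ee
and $h(z)e^z=\sqrt{\pi z/2}\,[1+O(1/z)]$.

We first show that, if $\lambda\le1$, all other species contribute $O(e^{-\delta/T})$ for some $\delta>0$. For non-strange species this follows from Eq.~(\ref{eq:J}), because each has $m_i-\mu_i$ bounded below by a positive constant.

For strange species, $n_S=0$ and convexity imply that $x_S$ minimizes their total pressure. That pressure is therefore at most its value at $x_S=0$, which is exponentially small. Put $\lambda_i=e^{x_i-z_i}$. For both statistics $\phi_i(u)\ge e^u/(1+e^u)$, and $z_i\le E_i\le z_i+q$. So species $i$ contributes at least $(g_i/\pi^2)\,\lambda_i/(1+\lambda_i)$ to $P$. Each strange $\lambda_i$ is thus exponentially small, and so is $J_i$ by Eq.~(\ref{eq:J}).

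Now let $k>3/2$. From $J_{\rm nuc}\le J=cT^{k-2}$ and Eq.~(\ref{eq:Jn}) we get $\lambda/(1+\lambda)=O(T^{k-3/2})$, so $\lambda\to0$. Then $\theta\to1$ and $J=J_{\rm nuc}+O(e^{-\delta/T})$, which gives Eq.~(\ref{eq:end}). Conversely, if $\lambda\to0$, the same estimates give $J=o(T^{-1/2})$. This is compatible with $J=cT^{k-2}$ only for $k>3/2$. \hfill$\square$

\subsection{Connection to lattice QCD}
\label{sec:lat}

The relation $J=-2\,\partial P/\partial w$ is a thermodynamic identity, so Eq.~(\ref{eq:new}) needs no hadronic model. The parametrization of the continuum results in Ref.~\cite{WB} gives $\Theta\simeq2.7$ at $156.5$~MeV and $\Theta\simeq3.2$ at $166$~MeV. These correspond to $J\simeq0.066$ and $0.087$~GeV$^2$. They exceed the values in our truncated spectrum by $15$--$30\%$. On the lattice, $\Theta$ peaks near $200$~MeV and passes through $7/2$ twice, whereas $J$ keeps rising through this region.

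In setting (A), write $P=P_0(T)+P_2(T)\,x_B^2+\dots$, and let a prime denote $T\,d/dT$. Stationarity in $x_S$ gives $\Theta(T,x_B)=P_0'+P_2'x_B^2+\dots$. Expanding Eq.~(\ref{eq:k}) about $T_0$, we find, without using the HRG,
\be
\frac{T}{T_0}=1-\kappa^{(k)}\left(\frac{\mu_B}{T_0}\right)^2+\dots,\qquad
\kappa^{(k)}=\frac{P_2'}{\Theta'+(4-k)\Theta}.
\ee
The numerator can be expressed through the curvatures $\kappa_\epsilon$ and $\kappa_p$ of the lines of constant $\epsilon$ and $p$. With $\hat s=s/T^3$ and $\hat C=T^{-3}d\epsilon/dT=3\hat s+4\Theta+\Theta'$, these are $\kappa_p=P_2/\hat s$ and $\kappa_\epsilon=(3P_2+P_2')/\hat C$. Therefore
\be
P_2'=\hat C\kappa_\epsilon-3\hat s\,\kappa_p .
\ee

For an estimate at $156.5$~MeV we use $\Theta\simeq2.7$, $\Theta'\simeq9$ and $\hat s\simeq5.5$ \cite{WB}. We also use the ranges $0.0087\le\kappa_\epsilon\le0.012$ and $0.0064\le\kappa_p\le0.0101$, obtained for strangeness-neutral matter in the crossover region \cite{Hot17}. They give
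\be
\kappa^{(2)}\simeq0.017(6),\qquad \frac{\kappa^{(4)}}{\kappa^{(2)}}=1+\frac{2\Theta}{\Theta'}\simeq1.6 .
\ee
The chiral crossover has curvature $0.012(4)$ \cite{Hot19} or $0.0153(18)$ \cite{WB20}. Within these errors, the line of constant $J$ follows the crossover at small $\mu_B$.

\section{Other conditions for the chemical freeze-out}
\label{sec:others}

To compare the conditions on equal terms, we fix each constant at $(T_0,0)$ in the spectrum of Table \ref{tab:spec}. We then solve for $\mu_B$ at $T=54$~MeV, the SIS point with the smallest quoted $\mu_B$ error. For a classical species the required quantities are $n_i=I_iK_2(z_i)/[Tz_iK_1(z_i)]$, $p_i=Tn_i$ and $\epsilon_i=I_i+3p_i$. Quantum statistics is kept for pions and, at $54$~MeV, for nucleons. The outcome is shown in Table \ref{tab:comp}.

\begin{table}[htb]
\begin{tabular}{lcccc}
\hline\hline
Condition & Value at $T_0$ & $\lambda$ & $\mu_B$ (MeV) & Defined in QCD\\
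\hline
$(\epsilon-3p)/T^4$ \cite{Taw} & 2.7 & 0.0074 & 675 & yes\\
$s/T^3$ \cite{sT3} & 6.1 & 0.044 & 770 & yes\\
$n_b+n_{\bar b}$ \cite{BMS} & 0.087 fm$^{-3}$ & 0.21 & 855 & no\\
$\epsilon/n$ \cite{CR} & 1.02 GeV & 0.24 & 860 & no\\
$(\epsilon-3p)/T^2$ & 0.075 GeV$^2$ & 0.077 & 800 & yes\\
\hline
Fit to yields \cite{CORW} & & & 808(5) & \\
\hline\hline
\end{tabular}
\caption{\footnotesize Predictions at $T=54$~MeV with the common anchor $T_0=166$~MeV.}
\label{tab:comp}
\end{table}

With a common anchor, constant $J$ comes closest to the fitted value. The energy per particle does comparably well once its constant is retuned: $T_0=164$~MeV gives $\epsilon/n\simeq1.00$~GeV and $\mu_B\simeq820$~MeV. We therefore do not claim a better fit than the best-tuned $\epsilon/n$ line. However, this $2$~MeV change of $T_0$ moves the $\epsilon/n$ line by about $40$~MeV and ours by about $4$~MeV. Constant $J$ thus makes the sharper prediction for baryon-rich matter.

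The agreement between $\Theta=7/2$ and $s/T^3=7$ reported in Ref.~\cite{Taw} does not extend to SIS energies. At $54$~MeV the first condition gives $\mu_B\simeq690$~MeV, while already $s/T^3=6.1$ requires $770$~MeV.

\section{Conclusions}
\label{sec:conc}

The trace anomaly is nearly constant along the standard freeze-out curve when it is divided by $T^2$ rather than $T^4$. The condition $(\epsilon-3p)/T^4=7/2$ is excluded at SIS by the neutrons alone. The condition $\epsilon-3p=\Lambda^2T^2$, with $\Lambda\simeq0.27$~GeV fixed at $\mu_B=0$, describes the points of Ref.~\cite{CORW} from $T=158$~MeV down to $50$~MeV.

In the ideal gas, $(\epsilon-3p)/T^2$ is the variable conjugate to $1/T^2$ in a strictly convex potential. The freeze-out state is consequently the unique minimum of $(p+\Lambda^2T^2/2)/T^4$, for every spectrum and with the conservation laws imposed. In setting (A) the line ends at the nucleon mass according to
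\be
\mu_B=m_N-T\ln\left[\frac{2m_N^2}{\pi^2\Lambda^2}\sqrt{\frac{\pi m_N}{2T}}\,\right]+o(T).
\ee
No other integer power of $T$ gives both a unique line and a non-degenerate end.

We have not proved the convexity in the presence of hard-core repulsion, and we have not derived the condition from reaction kinetics. It can be tested directly on the lattice at $\mu_B/T\lesssim3$, and by resolving the ambiguity of the thermal fits at a few GeV.

\begin{thebibliography}{99}

\bibitem{CR} J.~Cleymans and K.~Redlich, Phys. Rev. Lett. {\bf 81}, 5284 (1998).
\bibitem{BMS} P.~Braun-Munzinger and J.~Stachel, J. Phys. G {\bf 28}, 1971 (2002).
\bibitem{sT3} A.~Tawfik, arXiv:hep-ph/0410392; J.~Cleymans, H.~Oeschler, K.~Redlich and S.~Wheaton, Phys. Lett. B {\bf 615}, 50 (2005).
\bibitem{CORW} J.~Cleymans, H.~Oeschler, K.~Redlich and S.~Wheaton, Phys. Rev. C {\bf 73}, 034905 (2006), arXiv:hep-ph/0511094.
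\bibitem{LGPV} A.~Lysenko, M.~I.~Gorenstein, R.~Poberezhniuk and V.~Vovchenko, arXiv:2408.06473.
\bibitem{Hot17} A.~Bazavov {\it et al.}, Phys. Rev. D {\bf 95}, 054504 (2017), arXiv:1701.04325.
\bibitem{Hot23} D.~Bollweg {\it et al.} (HotQCD), arXiv:2212.09043.
\bibitem{Taw} A.~Tawfik, {\it Constant Trace Anomaly as a Universal Condition for the Chemical Freeze-Out}, arXiv:1308.1712.
\bibitem{Taw16} A.~Tawfik {\it et al.}, arXiv:1603.07085.
\bibitem{MMO} P.~N.~Meisinger, T.~R.~Miller and M.~C.~Ogilvie, Phys. Rev. D {\bf 65}, 034009 (2002).
\bibitem{Pis} R.~D.~Pisarski, Prog. Theor. Phys. Suppl. {\bf 168}, 276 (2007).
\bibitem{MRS} E.~Meg\'{\i}as, E.~Ruiz Arriola and L.~L.~Salcedo, Phys. Rev. D {\bf 80}, 056005 (2009).
\bibitem{KOK} H.~Kouno, R.~Oshima and K.~Kashiwa, arXiv:2603.02085.
\bibitem{ABRS} A.~Andronic, P.~Braun-Munzinger, K.~Redlich and J.~Stachel, Nature {\bf 561}, 321 (2018).
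\bibitem{Har} S.~Harabasz {\it et al.}, arXiv:2003.12992.
\bibitem{Mot} A.~Motornenko {\it et al.}, arXiv:2104.06036.
\bibitem{HAD} G.~Agakishiev {\it et al.} (HADES), arXiv:1010.1675.
\bibitem{WB} S.~Bors\'anyi {\it et al.}, Phys. Lett. B {\bf 730}, 99 (2014), arXiv:1309.5258.
\bibitem{Hot19} A.~Bazavov {\it et al.} (HotQCD), Phys. Lett. B {\bf 795}, 15 (2019).
\bibitem{WB20} S.~Bors\'anyi {\it et al.}, Phys. Rev. Lett. {\bf 125}, 052001 (2020).

\end{thebibliography}

\end{document}
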